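\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\WW{{\mathbb W}}
\def\BB{{\mathbb B}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}

\title{Time reversal, directed polymers and the quantum Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of O'Connell's theorem relating the geometric RSK transform of Brownian motion to the quantum Toda lattice. It covers arbitrary drift, the conditional laws and the entrance law. The argument rests on the reversibility of a one-dimensional diffusion and on a telescoping sum.
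\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion in $\R^N$ and put $W_i(s,t)=W_i(t)-W_i(s)$. The Brownian directed polymer of O'Connell and Yor \cite{oy1} has partition function
\[
\int_{0<s_1<\cdots<s_{N-1}<t}
e^{W_N(0,s_1)+W_{N-1}(s_1,s_2)+\cdots+W_1(s_{N-1},t)}\,ds_1\cdots ds_{N-1}.
\]
Its logarithm is the first coordinate of a path $\T W$ in $\R^N$, produced from $W$ by a geometric form of the RSK correspondence. O'Connell \cite[Theorem 3.1]{oc} proved that $\T W$ is a diffusion whose generator is a Doob transform of the quantum Toda Hamiltonian. He also found its entrance law and the conditional law of the associated triangular array. The case $N=2$ is due to Matsumoto and Yor \cite{my}.

The proof in \cite{oc} starts from intertwining relations between second-order differential operators and applies the theory of Markov functions \cite{rp} row by row. The singular initial condition is then reached through Laplace asymptotics and a theorem of Rietsch \cite{ri} on critical points. The discrete-time analogue \cite{cosz} also rests on an intertwining. Chhaibi \cite{ch2} proved the theorem in every Lie type, using geometric crystals and a hypoelliptic Brownian motion on a Borel subgroup.

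In this paper we compute the law of the path directly, by a change of variables in Wiener space. No intertwining relation, Markov function criterion or Lie theory is needed. The eigenvalue equation for Whittaker functions is a consequence of the argument. Beyond basic stochastic calculus we quote one result, the Plancherel theorem for the Toda lattice. As in \cite{oc}, it serves only to write the entrance law as a spectral integral.

\section{The quantum Toda lattice}

We write $\lambda\cdot y=\sum_i\lambda_iy_i$ and $\lambda^2=\lambda\cdot\lambda$, also for complex vectors, and $|\cdot|$ for the maximum norm. For a vector $x$ of any length let $U(x)=\sum_i e^{x_{i+1}-x_i}$, an empty sum being zero. The Toda Hamiltonian on $\R^N$ is $H=\Delta-2U$.

Let $\G$ be the space of real arrays $z=(z_{k,i},\,1\le i\le k\le N)$, and write $z_k$ for the $k$th row. Put
\[
\G(x)=\{z\in\G: z_N=x\},\qquad I=\{(k,i):1\le i\le k\le N-1\}.
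\]
On $\G$ and on $\G(x)$, $dz$ denotes Lebesgue measure in the free entries. The \emph{type} $w(z)\in\R^N$ has coordinates $w_k=\sum_i z_{k,i}-\sum_i z_{k-1,i}$. For $(k,i)\in I$ set
\[
q_{k,i}=z_{k,i}-z_{k+1,i+1},\qquad a_{k,i}=e^{-q_{k,i}},\qquad b_{k,i}=e^{z_{k,i}-z_{k+1,i}},
\]
and let
\[
A=\sum_I a_{k,i},\qquad B=\sum_I b_{k,i},\qquad \F_\lambda=\lambda\cdot w-A-B .
\]
We take Givental's integral \cite{gi} as the definition of the Whittaker function $\psi_\lambda$, $\lambda\in\C^N$. For $\nu\in\R^N$ its normalized integrand is a probability measure $\sigma^x_\nu$:
\[
\psi_\lambda(x)=\int_{\G(x)}e^{\F_\lambda(z)}\,dz,\qquad
\sigma^x_\nu(f)=\frac1{\psi_\nu(x)}\int_{\G(x)}f(z)e^{\F_\nu(z)}\,dz .
\]

If $z\in\G(x)$, then $z_{k,i}-x_i$ is a sum of $N-k$ terms of the form $\log b_{m,j}$, and $x_{N-k+i}-z_{k,i}$ is a sum of $N-k$ terms of the form $\log a_{m,j}$. Hence
\begin{equation}\label{growth}
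|z|\le |x|+N\log\bigl(1+A(z)+B(z)\bigr).
\end{equation}
The integrand therefore decays doubly exponentially in $|z|$, locally uniformly in $(x,\lambda)$. It follows that $\psi_\lambda$ is smooth, and that $x\mapsto\sigma^x_\nu(f)$ is continuous when $f$ is bounded and continuous. For $\lambda\in\iota\R^N$, where $\iota=\sqrt{-1}$, we have $|\psi_\lambda|\le\psi_0$ and $\overline{\psi_\lambda}=\psi_{-\lambda}$.

The Sklyanin measure on $\iota\R^N$ is
\[
s_N(\lambda)\,d\lambda=\frac1{(2\pi\iota)^N N!}\prod_{j\ne k}\Gamma(\lambda_j-\lambda_k)^{-1}\,d\lambda .
\]
Since $|\Gamma(\iota u)|^{-2}=\pi^{-1}u\sinh\pi u$, it is positive and even, and its density grows at most exponentially. The following Plancherel theorem goes back to Semenov-Tian-Shansky \cite{sts} and Wallach \cite{wa}. See \cite{ko} for a direct proof and \cite[Section 2]{oc14} for this normalization.

\begin{theorem}\label{planch}
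The map $f\mapsto\hat f(\lambda)=\int_{\R^N} f(x)\psi_\lambda(x)\,dx$, defined on $C_c(\R^N)$, extends to an isometry of $L^2(\R^N,dx)$ into $L^2(\iota\R^N,s_N(\lambda)\,d\lambda)$.
\end{theorem}

We use it in the following form. Suppose that $g\in L^2$ is continuous, that $g\psi_0$ is integrable, and that $\hat g(\lambda)=\int g\psi_\lambda\,dx$ is integrable for the Sklyanin measure. Then
\begin{equation}\label{inv}
g(x)=\int_{\iota\R^N}\hat g(\lambda)\psi_{-\lambda}(x)s_N(\lambda)\,d\lambda\qquad\text{for every }x .
\end{equation}
Indeed, multiplying $g$ by cutoff functions shows that $\hat g$ is its image under the isometry. By Parseval's identity and Fubini's theorem, the two sides of \eqref{inv} have the same integral against every function in $C_c(\R^N)$, and both are continuous.

\section{The main result}

Let $\alpha_i=e_i-e_{i+1}$, where $(e_i)$ is the standard basis of $\R^N$. For a path $\eta$ in $\R^N$ and $1\le i<N$, put
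\[
(\T_i\eta)(t)=\eta(t)+\Bigl(\log\int_0^te^{\eta_{i+1}(s)-\eta_i(s)}\,ds\Bigr)\alpha_i,\qquad t>0 .
\]
Set $\Pi_1=\mathrm{Id}$, $\Pi_{k+1}=\T_1\circ\cdots\circ\T_k\circ\Pi_k$ and $\T=\Pi_N$. We prove the following, which is Theorem 3.1 of \cite{oc}.

\begin{theorem}[O'Connell]\label{main}
Let $W$ be a standard Brownian motion in $\R^N$ with drift $\nu\in\R^N$. For $t>0$ write $X(t)=\T W(t)$, $Z(t)=((\Pi_kW)_i(t),\,1\le i\le k\le N)$ and $\mathcal X_t=\sigma(X(s),\,0<s\le t)$.
\begin{enumerate}
\item[(1)] $(X(t),\,t>0)$ is a diffusion with generator
\[
\LL_\nu=\tfrac12\psi_\nu^{-1}(H-\nu^2)\psi_\nu=\tfrac12\Delta+\nabla\log\psi_\nu\cdot\nabla .
\]
\item[(2)] Given $\mathcal X_t$, the array $Z(t)$ has law $\sigma_\nu^{X(t)}$.
\item[(3)] Given $\mathcal X_t$, the vector $W(t)$ has law $\gamma_\nu^{X(t)}$, where
\[
\int_{\R^N} e^{\lambda\cdot y}\,\gamma^x_\nu(dy)=\frac{\psi_{\nu+\lambda}(x)}{\psi_\nu(x)},\qquad\lambda\in\C^N .
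\]
\item[(4)] The law of $X(t)$ is $\mu^\nu_t(dx)=e^{-\nu^2t/2}\psi_\nu(x)\vartheta_t(x)\,dx$, where
\[
\vartheta_t(x)=\int_{\iota\R^N}\psi_{-\lambda}(x)e^{\lambda^2t/2}s_N(\lambda)\,d\lambda .
\]
\end{enumerate}
\end{theorem}

The idea is to treat the three factors of $e^{\F_\nu}=e^{-A}\,e^{-B}\,e^{\nu\cdot w}$ separately. Suppose that $W$ has no drift and that the array is started from the infinite measure $e^{-A}dz$. Time reversal shows that the last row is then a free Brownian motion, and that given this row the array at time $t$ again has density $e^{-A}$ (Proposition \ref{output}). Next, along every trajectory,
\[
\frac d{dt}B(Z(t))=-U(Z_N(t))
\]
(Lemma \ref{tele}). A weight $e^{-B}$ at time $0$ is therefore the same as a weight $e^{-B}$ at time $t$ together with the Feynman--Kac factor of the Toda potential. The remaining factor $e^{\nu\cdot w}$ is accounted for by the Cameron--Martin formula.

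These ingredients have a history. Lemma \ref{queue} is a $\sigma$-finite form of the output theorem for the generalized Brownian queue \cite{oy1}. Output theorems were used to prove the zero-temperature version of Theorem \ref{main} in \cite{oy2} (see also \cite{bbo}), and a formal extension of that argument to positive temperature was proposed in \cite{oc03}. Closest to our approach are \cite{oc14} and \cite{ch1}, where the one-dimensional result is iterated for a drift inside a Weyl chamber. This gives a product-form equilibrium and the joint law of exponential functionals over $[0,\infty)$, and it links Givental's integral to the Feynman--Kac formula of \cite{boc}. Lemma \ref{tele} can also be read off from the evolution of a Gauss decomposition described in \cite{bbo} and \cite[Section 3]{oc13}. In discrete time, a measure-preserving property was paired with an identity for the potential in \cite{osz}.

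What we add is the observation that, on a finite time interval and with Lebesgue initial measure, these facts give the joint law of the path and the array at once, for every drift. The general plan follows \cite{oc}: we begin with a finite starting point, pass to a limit, and deduce (3) and (4) from (2). Our limit is taken along the array of the zero path, whose connection with the critical points of $\F_0$ is studied in \cite{oc13}. This array is explicit, and starting from it amounts to delaying $W$.

\section{The evolution of the array}

This section is deterministic. The evolution from a finite array is the one in \cite[Section 3]{oc13}, and we derive what we need about it.

For $y\in\R^N$ and $\ell\in\R^I$, with the convention $\ell_{k,0}=0$, define $z\in\G$ by $z_{1,1}=y_1$ and
\begin{equation}\label{coord}
z_{k+1,i}=z_{k,i}+\ell_{k,i}-\ell_{k,i-1}\quad(1\le i\le k),\qquad z_{k+1,k+1}=y_{k+1}-\ell_{k,k}.
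\end{equation}
This is a linear bijection, with inverse $y=w(z)$, $\ell_{k,i}(z)=\sum_{j\le i}(z_{k+1,j}-z_{k,j})$. It can be carried out in steps. List $I$ in the order
\[
(1,1);\quad(2,2),(2,1);\quad\ldots;\quad(N-1,N-1),\ldots,(N-1,1).
\]
Start from the vector $y$, and at step $(k,i)$ add $\ell_{k,i}\alpha_i$. After step $(k,1)$ the first $k+1$ coordinates form the row $z_{k+1}$. If $v$ and $v'$ are the vectors just before and just after step $(k,i)$, then $v_i=z_{k,i}$ and $v'_{i+1}=z_{k+1,i+1}$. Thus
\begin{equation}\label{step}
q_{k,i}=v_i-v_{i+1}+\ell_{k,i},\qquad (v'_i,v'_{i+1})=(v_{i+1}+q_{k,i},\ v_i-q_{k,i}).
\end{equation}
The linear map $z\mapsto(z_N,q)$ is triangular with unit diagonal. For fixed $q$, \eqref{step} shows that $z_N$ is obtained from $w$ by transpositions and translations. So $(z_N,q)$ and $(w,q)$ are both coordinate systems on $\G$, and
\begin{equation}\label{vol}
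dz=dw\,dq\ \text{ on }\G,\qquad dz=dq\ \text{ on }\G(x).
\end{equation}

For $\xi\in[-\infty,\infty)$ and a path $v$, put
\[
(\T_i^\xi v)(t)=v(t)+\log\Bigl(e^\xi+\int_0^te^{v_{i+1}(s)-v_i(s)}\,ds\Bigr)\alpha_i .
\]
Let $z\in\G$, and let $\eta:[0,\infty)\to\R^N$ be continuous with $\eta(0)=0$. Start from the path $w(z)+\eta$, and at step $(k,i)$ apply $\T_i^\xi$ with $\xi=\ell_{k,i}(z)$. This step adds a multiple $L_{k,i}(t)$ of $\alpha_i$. We define $Z^z[\eta](t)$ to be the array \eqref{coord} with $y=w(z)+\eta(t)$ and $\ell=L(t)$, so that $Z^z[\eta](0)=z$. With $0$ in place of $w(z)$ and $-\infty$ in place of each $\ell_{k,i}(z)$, the same construction gives
\[
Z[\eta](t)=\bigl((\Pi_k\eta)_i(t),\,1\le i\le k\le N\bigr),\qquad t>0 .
\]
(The integrals converge at $0$ by Lemma \ref{lip} below.) By definition,
\begin{equation}\label{type}
w(Z^z[\eta](t))=w(z)+\eta(t),\qquad w(Z[\eta](t))=\eta(t).
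\end{equation}

Let $Z$ be either of these paths, and let $v$ be the path entering step $(k,i)$. Then $\frac d{dt}e^{L_{k,i}}=e^{v_{i+1}-v_i}$, which by \eqref{step} is equivalent to
\begin{equation}\label{ode}
\frac d{dt}\ell_{k,i}(Z)=a_{k,i}(Z).
\end{equation}
Since $v$ involves only earlier steps, these equations can be integrated one after another. A continuous solution is thus determined by the path $w(Z)$ and the initial values of the $e^{\ell_{k,i}(Z)}$. In particular,
\begin{equation}\label{flow}
Z[\eta](s+\cdot)=Z^{z}[\eta(s+\cdot)-\eta(s)],\qquad\text{where } z=Z[\eta](s),\ s>0 .
\end{equation}

\begin{lemma}\label{tele}
If $Z=Z^z[\eta]$, then $B(z)=B(Z(t))+\int_0^tU(Z_N(s))\,ds$.
\end{lemma}

\begin{proof}
By \eqref{coord}, $\log b_{k,i}=\ell_{k,i-1}-\ell_{k,i}$. Hence, by \eqref{ode},
\[
\frac d{dt}b_{k,i}=b_{k,i}a_{k,i-1}-b_{k,i}a_{k,i}=e^{Z_{k,i}-Z_{k,i-1}}-e^{Z_{k+1,i+1}-Z_{k+1,i}},
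\]
where the first term is absent if $i=1$. The sum over $i\le k$ is $U(Z_k)-U(Z_{k+1})$, and summing this over $k<N$ gives $-U(Z_N)$.
\end{proof}

For $t>0$ define $c(t)\in\G$ by
\[
c_{k,i}(t)=\log\Bigl(\frac{(i-1)!}{(k-i)!}\,t^{k+1-2i}\Bigr).
\]
Each row sums to zero, and
\begin{equation}\label{zero}
w(c(t))=0,\qquad a_{k,i}(c(t))=\frac it,\qquad b_{k,i}(c(t))=\frac{k+1-i}t .
\end{equation}
Write $\|f\|_t=\sup_{0<s\le t}|f(s)|$.

\begin{lemma}\label{lip}
We have $Z[0]=c$. For every $\eta$, the path $Z[\eta]$ is finite and continuous on $(0,\infty)$. There is a constant $C$, depending only on $N$, such that
\[
\|Z[\eta]-Z[\tilde\eta]\|_t\le C\|\eta-\tilde\eta\|_t,\qquad
\|Z^z[\eta]-Z^{\tilde z}[\eta]\|_t\le C|z-\tilde z| .
\]
\end{lemma}

\begin{proof}
Since $e^{\ell_{k,i}}=\prod_{j\le i}b_{k,j}^{-1}$, the function $e^{\ell_{k,i}(c(t))}$ is a constant multiple of $t^i$. It vanishes at $0$, and its logarithmic derivative is $i/t=a_{k,i}(c(t))$. So $c$ solves \eqref{ode}, and integrating step by step gives $Z[0]=c$.

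Suppose that $\|v-\tilde v\|_t\le\delta$, and that $\xi,\tilde\xi$ either differ by at most $\delta$ or both equal $-\infty$. The arguments of the logarithms in $\T_i^\xi v$ and $\T_i^{\tilde\xi}\tilde v$ are then within a factor $e^{2\delta}$ of each other. So one is finite if the other is, and $\|\T_i^\xi v-\T_i^{\tilde\xi}\tilde v\|_t\le3\delta$. Applying this at each step gives both bounds. Comparison with $\tilde\eta=0$ gives finiteness, and hence continuity.
\end{proof}

\section{Time reversal}

Fix $t>0$, and write $f^*(s)=f(t-s)$ for a path $f$ on $[0,t]$. Let $P_x$ be the law of driftless standard Brownian motion in $\R^N$ started at $x$, with expectation $E_x$. Let
\[
\WW=\int_{\R^N}P_x\,dx\quad\text{on }C([0,t],\R^N),\qquad m(dr)=\exp(-e^{-r})\,dr\quad\text{on }\R .
\]
Since the heat kernel is symmetric, $\WW$ is invariant under $f\mapsto f^*$. Both measures are $\sigma$-finite, and in this section ``law'' means image measure.

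\begin{lemma}\label{queue}
Fix $i<N$. Given a path $v$ and $r\in\R$, put $\xi=r-v_i(0)+v_{i+1}(0)$ and write
\[
v'=\T_i^\xi v=v+L\alpha_i,\qquad q=v_i-v_{i+1}+L,
\]
so that $q(0)=r$. The map $(v,q(0))\mapsto(v',q(t))$ preserves $\WW\otimes m$.
\end{lemma}

\begin{proof}
Let $\BB$ be the analogue of $\WW$ for a real Brownian motion of variance $2$ per unit time. The measure $\WW$ is the product of $\BB$, for $\beta=v_i-v_{i+1}$, and a measure for the component of $v$ orthogonal to $\alpha_i$. That component is unchanged. So it suffices to show that $(\beta,q(0))\mapsto(\beta',q(t))$ preserves $\BB\otimes m$, where $\beta'=v'_i-v'_{i+1}$. We have
\begin{equation}\label{pm}
\beta=q-L,\qquad\beta'=q+L,\qquad \dot L=e^{-q}.
\end{equation}
Thus $q$ is the solution of $dq=d\beta+e^{-q}\,ds$, and its definition shows that it does not explode. By Girsanov's theorem (localized to bounded intervals) and It\^o's formula, the law of $q$ has density
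\begin{align*}
&\exp\Bigl(-e^{-q(0)}+\frac12\int_0^te^{-q}\,dq-\frac14\int_0^te^{-2q}\,ds\Bigr)\\
&\qquad=\exp\Bigl(-\frac{e^{-q(0)}+e^{-q(t)}}2+\int_0^t\Bigl(\frac{e^{-q}}2-\frac{e^{-2q}}4\Bigr)ds\Bigr)
\end{align*}
with respect to $\BB$. Hence $q^*$ has the same law as $q$.

The path $q$ depends only on $q(0)$ and the increments of $\beta$, while $L(0)=q(0)-\beta(0)$. So the law of $(q,L(0))$ is the product of the law of $q$ with Lebesgue measure. The same holds for $(q,-L(t))$, because $L(t)-L(0)$ is a function of $q$. Now $-L^*$ is the primitive of $e^{-q^*}$ that starts at $-L(t)$. It follows that $(q^*,-L^*)$ has the same law as $(q,L)$. By \eqref{pm}, this substitution turns $(\beta,q(0))$ into $((\beta')^*,q(t))$. The latter pair therefore has law $\BB\otimes m$, and so does $(\beta',q(t))$.
\end{proof}

\begin{prop}\label{output}
Let $W$ be a standard Brownian motion without drift, and write $Z^z=Z^z[W]$. For measurable $G\ge0$ on $C([0,t],\R^N)\times\G$,
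\[
\int_\G e^{-A(z)}\,E\,G\bigl(Z^z_N,Z^z(t)\bigr)\,dz=\int\WW(d\omega)\int_{\G(\omega(t))}e^{-A(z)}\,G(\omega,z)\,dz .
\]
\end{prop}

\begin{proof}
Give $z$ the measure $e^{-A(z)}dz$. By \eqref{vol}, the pair $(w(z)+W,\,q(z))$ has law $\WW\otimes m^{\otimes I}$. At step $(k,i)$, replace the current path by its transform and the coordinate $q_{k,i}(z)$ by $q_{k,i}(Z^z(t))$, leaving the other coordinates alone. By \eqref{step} this is the map of Lemma \ref{queue}, so it preserves $\WW\otimes m^{\otimes I}$. After the last step the pair has become $(Z^z_N,\,q(Z^z(t)))$. The claim now follows from the second identity in \eqref{vol}.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $W$ has drift $\nu$. We first treat a finite starting point.

\begin{prop}\label{finite}
Let $x\in\R^N$, and let $\zeta$ have law $\sigma^x_\nu$ and be independent of $W$. Write $Z^\zeta=Z^\zeta[W]$. For $t>0$ and bounded measurable $F$ on $C([0,t],\R^N)$ and $f$ on $\G$,
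\begin{equation}\label{key}
\psi_\nu(x)\,E\bigl[F(Z^\zeta_N)f(Z^\zeta(t))\bigr]
=E_x\Bigl[F(\omega)\,e^{-\nu^2t/2-\int_0^tU(\omega(s))\,ds}\,\psi_\nu(\omega(t))\,\sigma_\nu^{\omega(t)}(f)\Bigr].
\end{equation}
Moreover, $Z_N^\zeta$ is the diffusion with generator $\LL_\nu$ started at $x$.
\end{prop}

\begin{proof}
Let $F,f\ge0$ be bounded and continuous, with $f$ of compact support, and let $h\ge0$ be measurable on $\R^N$. Apply Proposition \ref{output} to
\[
G(\omega,z)=h(\omega(0))F(\omega)f(z)\exp\Bigl(\nu\cdot w(z)-B(z)-\frac{\nu^2t}2-\int_0^tU(\omega(s))\,ds\Bigr).
\]
By \eqref{type} and Lemma \ref{tele}, at the point $(Z^z_N[\eta],Z^z[\eta](t))$ the exponential equals
\[
e^{\nu\cdot w(z)-B(z)}\;e^{\nu\cdot\eta(t)-\nu^2t/2}.
\]
The first factor turns $e^{-A(z)}$ into $e^{\F_\nu(z)}$. The second is the Cameron--Martin density for drift $\nu$. What we obtain is \eqref{key} integrated against $h(x)\,dx$, so \eqref{key} holds for almost every $x$.

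Both sides of \eqref{key} are continuous in $x$. For the left side, the function $z\mapsto E[F(Z^z_N)f(Z^z(t))]$ is bounded and continuous by Lemma \ref{lip}. For the right side, $y\mapsto\psi_\nu(y)\sigma^y_\nu(f)$ is continuous with compact support, and bounded convergence applies. So \eqref{key} holds for every $x$. These test functions determine measures, so it extends to all bounded measurable $F$ and $f$.

Taking $f=1$, we see that the law of $Z^\zeta_N$ on $[0,t]$ has density
\[
D_t=\frac{\psi_\nu(\omega(t))}{\psi_\nu(x)}\,e^{-\nu^2t/2-\int_0^tU(\omega(s))\,ds}
\]
with respect to $P_x$. As this is true for every $t$, $D$ is a $P_x$-martingale. It\^o's formula gives
\[
\frac{dD}{D}=\nabla\log\psi_\nu(\omega)\cdot d\omega+\frac{(H-\nu^2)\psi_\nu}{2\psi_\nu}(\omega)\,dt ,
\]
and the last term must vanish. Since $x$ is arbitrary, $H\psi_\nu=\nu^2\psi_\nu$, which shows that the two expressions for $\LL_\nu$ agree. By Girsanov's theorem, $Z^\zeta_N$ solves $dY=d\widetilde W+\nabla\log\psi_\nu(Y)\,dt$ for all time, where $\widetilde W$ is a standard Brownian motion. The drift is smooth, so this equation has a unique solution, the diffusion with generator $\LL_\nu$.
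\end{proof}

We now let the starting point go to infinity along $c_N(\eps)$, the last row of $c(\eps)$.

\begin{lemma}\label{conc}
If $\zeta^\eps$ has law $\sigma_\nu^{c_N(\eps)}$, then $\zeta^\eps-c(\eps)\to0$ in probability as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{zero}, the density of $\zeta^\eps-c(\eps)$ on $\G(0)$ is proportional to $e^{\nu\cdot w(u)-\Phi(u)/\eps}$, where
\[
\Phi(u)=\sum_{(k,i)\in I}\bigl[\,i\,\phi(u_{k+1,i+1}-u_{k,i})+(k+1-i)\,\phi(u_{k,i}-u_{k+1,i})\bigr]
\]
and $\phi(r)=e^r$. We may take $\phi(r)=e^r-1-r$ instead. This changes $\Phi$ only by a constant, because in the linear terms each free entry $u_{k,i}$ has coefficient
\[
i-(i-1)-(k+1-i)+(k-i)=0 .
\]
Now $\Phi\ge0$, it vanishes only at $u=0$, and it tends to infinity with $|u|$ by \eqref{growth}. Given $\rho>0$, choose $\delta>0$ such that $\Phi\ge2\delta$ on $\{|u|\ge\rho\}$. For $\eps\le1$,
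\[
P\bigl(|\zeta^\eps-c(\eps)|\ge\rho\bigr)\le
\frac{e^{-2\delta(1/\eps-1)}\int e^{\nu\cdot w-\Phi}\,du}{e^{-\delta/\eps}\int_{\{\Phi<\delta\}}e^{\nu\cdot w}\,du},
\]
and the right side tends to $0$.
\end{proof}

We can now prove the four assertions. Recall that $Z=Z[W]$ and $X=Z_N$.

\begin{proof}[Proof of (2) and (3)]
Take $\zeta^\eps$ as in Lemma \ref{conc}, independent of $W$, and put $Y^\eps=Z^{\zeta^\eps}[W]$. Let $W^\eps(s)=W((s-\eps)^+)$ be the delayed path. It vanishes on $[0,\eps]$, so $Z[W^\eps](\eps)=c(\eps)$, and \eqref{flow} gives $Z[W^\eps](t+\eps)=Z^{c(\eps)}[W](t)$. The two bounds of Lemma \ref{lip} yield
\[
|Y^\eps(t)-Z(t+\eps)|\le C\,|\zeta^\eps-c(\eps)|+C\,\|W^\eps-W\|_{t+\eps}.
\]
Hence $Y^\eps(t)\to Z(t)$ in probability for each $t>0$.

Let $F$ be a bounded continuous function of the values of a path at finitely many times in $(0,t]$, and let $f$ be bounded and continuous on $\G$. By \eqref{key},
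\[
E\bigl[F(Y^\eps_N)f(Y^\eps(t))\bigr]=E\bigl[F(Y^\eps_N)\,\sigma_\nu^{Y^\eps_N(t)}(f)\bigr].
\]
Since $x\mapsto\sigma^x_\nu(f)$ is bounded and continuous, we may let $\eps\downarrow0$ to get
\[
E[F(X)f(Z(t))]=E\bigl[F(X)\,\sigma_\nu^{X(t)}(f)\bigr].
\]
This proves (2). By \eqref{type}, $W(t)=w(Z(t))$. So (3) holds with $\gamma^x_\nu$ the image of $\sigma^x_\nu$ under $w$, whose Laplace transform is $\sigma^x_\nu(e^{\lambda\cdot w})=\psi_{\nu+\lambda}(x)/\psi_\nu(x)$.
\end{proof}

\begin{proof}[Proof of (1)]
Fix $s>0$. Given $\mathcal X_s$, the array $Z(s)$ has law $\sigma_\nu^{X(s)}$, and $W(s+\cdot)-W(s)$ is a Brownian motion with drift $\nu$ independent of it. By \eqref{flow} and Proposition \ref{finite}, the conditional law of $X(s+\cdot)$ is that of the $\LL_\nu$-diffusion started at $X(s)$.
\end{proof}

\begin{proof}[Proof of (4)]
Define $K_tf(x)=E_x[e^{-\int_0^tU(\omega(s))\,ds}f(\omega(t))]$. This operator is symmetric for Lebesgue measure, because $\WW$ is invariant under time reversal. Formula \eqref{key} with zero drift, $F=1$ and $f=e^{\lambda\cdot w}$, together with \eqref{type}, gives
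\begin{equation}\label{eigen}
K_t\psi_\lambda=e^{\lambda^2t/2}\psi_\lambda,\qquad\lambda\in\iota\R^N .
\end{equation}
Let $\mu_t^\nu$ be the law of $X(t)$ and put $\kappa_t=e^{\nu^2t/2}\psi_\nu^{-1}\mu_t^\nu$. By (3),
\begin{equation}\label{moment}
\kappa_t(\psi_\lambda)=e^{\nu^2t/2}\,E\,e^{(\lambda-\nu)\cdot W(t)}=e^{\lambda^2t/2},\qquad\lambda\in\iota\R^N ,
\end{equation}
and in particular $\kappa_t(\psi_0)=1$.

Fix $f\in C_c(\R^N)$ and set $g=K_tf$. By (1) and \eqref{key}, $\kappa_{2t}(f)=\kappa_t(g)$. The function $g$ is continuous, and it lies in $L^2$ because $K_t$ is dominated by the heat semigroup. By symmetry and \eqref{eigen},
\[
\int|g|\psi_0\,dx\le\int|f|\psi_0\,dx<\infty,\qquad \hat g(\lambda)=e^{\lambda^2t/2}\hat f(\lambda).
\]
As $\hat f$ is bounded, $\hat g$ has Gaussian decay on $\iota\R^N$, and \eqref{inv} applies. Integrate \eqref{inv} against $\kappa_t$ and use \eqref{moment}:
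\[
\kappa_{2t}(f)=\kappa_t(g)=\int_{\iota\R^N}\hat f(\lambda)\,e^{\lambda^2t}s_N(\lambda)\,d\lambda=\int_{\R^N}f(x)\,\vartheta_{2t}(x)\,dx .
\]
Both changes in the order of integration are justified by $|\psi_{\pm\lambda}|\le\psi_0$, and the last equality uses that the Sklyanin measure is even. Since $f$ and $t$ are arbitrary, $\kappa_t(dx)=\vartheta_t(x)\,dx$ for all $t>0$.
\end{proof}

\end{document}
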